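\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Relaxation without isoperimetry]{Relaxation of Hellinger--Kantorovich gradient flows without isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the Hellinger--Kantorovich gradient flows of relative entropies approach equilibrium when no convexity, isoperimetric inequality or spectral gap is available. The domain is any connected open set, and the initial density may vanish. For nonlinearities of porous medium, logarithmic and fast diffusion type we bound the entropy from both sides in terms of one linear object, the logarithm of the resolvent applied to the initial datum. The constants do not depend on the dimension, the domain or the equilibrium. This gives necessary and sufficient conditions for exponential convergence. For instance, birth--death Langevin dynamics with a polynomially bounded force converges exponentially if and only if its target has a finite moment of some positive order. We also find the law that replaces the Arrhenius law at low temperature.
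\end{abstract}
\maketitle

\noindent\textbf{MSC [2020] 35K57, 35B40, 35K65, 49Q22, 26D10}

\section{Introduction}

The Hellinger--Kantorovich distance \cite{KMV16,CPSV18,LMS18} allows mass to be created and destroyed as well as transported, and its gradient flows are reaction--diffusion equations. The usual route to their long-time behaviour goes through entropy--entropy production inequalities. Kondratyev and Vorotnikov \cite{KV20b} proved such inequalities, without geodesic convexity, on bounded domains with the relative isoperimetric property, and deduced exponential convergence. Here we drop the geometric hypotheses and find out what governs the convergence in their absence.

We work with the equations of \cite{KV20b},
\begin{align}
\partial_t\rho&=-\Div(\rho\nabla f)+f\rho &&\text{in }\Omega\times(0,\infty),\label{eq:p1}\\
\rho\,\partial_\nu f&=0 &&\text{on }\partial\Omega\times(0,\infty),\label{eq:p2}\\
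\rho&=\rho^0\ge0 &&\text{at }t=0,\label{eq:p3}
\end{align}
where $f=-g(\rho/\rho_\infty)$. Now $\Omega$ is an arbitrary connected open subset of $\R^d$, bounded or not, or the torus $\mathbb T^d$. Condition \eqref{eq:p2} is understood variationally. The equilibrium $\rho_\infty$ is a measurable probability density such that $\rho_\infty$ and $1/\rho_\infty$ are locally bounded. We write
\[
d\pi=\rho_\infty\,dx,\qquad r=\rho/\rho_\infty,\qquad r^0=\rho^0/\rho_\infty,
\]
and always assume $r^0\in L^\infty(\Omega)$.

The functions $g\in C^1(0,\infty)$ and $\psi\in C[0,\infty)\cap C^2(0,\infty)$ are fixed and satisfy
\begin{gather}
g(1)=0,\qquad g'>0,\qquad \int_0^1 sg'(s)\,ds<\infty,\label{eq:g}\\
\psi(1)=0,\qquad \psi(s)>0\quad(s\ne1),\qquad \psi''\ge0.\label{eq:psi}
\end{gather}
The distance to equilibrium is measured by the relative entropy
\[
\E_\psi(\rho)=\int_\Omega\psi(r)\,d\pi .
\]
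The behaviour of $g$ near the vacuum is decisive. We distinguish the slow, logarithmic and fast cases:
\begin{align}
&\kappa_\infty:=-g(0+)<\infty;\tag{S}\label{S}\\
&c_0\le sg'(s)\le C_0\quad(0<s\le1);\tag{L}\label{L}\\
&sg'(s)\ge c_0s^{-\gamma}\quad(0<s\le1).\tag{F}\label{F}
\end{align}
Here $c_0,C_0>0$ and $0<\gamma<1$. Every example in \cite{KV20b} belongs to one of these classes.

Let $L=\rho_\infty^{-1}\Div(\rho_\infty\nabla\,\cdot\,)$, with the no-flux condition. The \emph{resolvent potential} of a nonzero initial datum is
\begin{equation}\label{eq:phi}
\phi=-\log\big[(1-L)^{-1}\min(r^0,1)\big].
\end{equation}
It does not involve $g$. If $r^0=1_\Sigma$, then $e^{-\phi(x)}$ is the probability that the diffusion generated by $L$ and started at $x$ is in $\Sigma$ at an independent exponential time. Put
\[
\tau=\phi\ \text{ in case \eqref{S}},\qquad \tau=\log(1+\phi)\ \text{ in case \eqref{L}},\qquad \tau=0\ \text{ in case \eqref{F}}.
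\]
We prove that, when $r^0\le1$,
\begin{equation}\label{eq:intro}
c\,\pi[\tau\ge C(1+t)]\le\E_\psi(\rho(t))\le C\,\pi[\tau\ge ct]+Ce^{-ct}\qquad(t\ge0),
\end{equation}
with $c,C>0$ depending only on $g$ and $\psi$.

Theorem~\ref{th:main} is the precise form of \eqref{eq:intro} for all bounded $r^0$. Its consequences are the criteria for exponential convergence in Theorem~\ref{th:crit} and Corollary~\ref{cor:Rd}, and the low temperature law in Theorem~\ref{th:low}.

\section{Background and discussion}

Problem \eqref{eq:p1}--\eqref{eq:p3} is the Hellinger--Kantorovich gradient flow of the entropy with $\psi'=g$. Along it, any $\E_\psi$ formally decreases at the rate
\[
D\E_\psi(\rho)=\int_\Omega rg'(r)\psi''(r)|\nabla r|^2\,d\pi+\int_\Omega rg(r)\psi'(r)\,d\pi .
\]
The unbalanced convex Sobolev inequality of \cite{KV20b} reads
\begin{equation}\label{eq:eep}
\E_\psi(\rho)\lesssim D\E_\psi(\rho)
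\end{equation}
for densities whose entropy is bounded above and whose mass is bounded below. Related inequalities, also based on isoperimetry, are proved in \cite{KV19,KV20a}.

Inequality \eqref{eq:eep} is not necessary for exponential convergence. Let $\Omega=\R$ and $\rho_\infty=e^{-V}$, where $V$ is Lipschitz, $V(x)\ge|x|/2-C$, and $V$ is constant on intervals $I_n$ of length $n$. Let $r_n$ equal $1$ outside $I_n$, be affine on the two unit intervals at the ends of $I_n$, and vanish on the rest of $I_n$. For $\psi(s)=(s-1)^2$ the ratio $\E_\psi/D\E_\psi$ at $r_n$ is of order $n$, while the mass tends to $1$ and the entropy to $0$. So \eqref{eq:eep} fails. Yet in each of the three cases all nonzero solutions converge exponentially, by Theorem~\ref{th:main} and Corollary~\ref{cor:Rd}.

The model nonlinearities are $g(s)=\frac{s^{\alpha-1}-1}{\alpha-1}$ with $\alpha>0$, read as $\log s$ for $\alpha=1$. They satisfy \eqref{S}, \eqref{L} and \eqref{F} for $\alpha>1$, $\alpha=1$ and $\alpha<1$ respectively. The arctangential nonlinearity $g(s)=\frac12\log\frac{2s^2}{1+s^2}$ of \cite{Bre19,KV20b} satisfies \eqref{L}. Mielke and Zhu \cite{MZ25} ask for precise conditions for global convergence in the power family. They show that a global Polyak--\L ojasiewicz inequality holds exactly when $\alpha\le1/2$, and they obtain exponential decay for $\alpha=1$ under a logarithmic Sobolev inequality. Theorems~\ref{th:main} and~\ref{th:crit} answer their question for the flow \eqref{eq:p1} with any $\alpha>0$ and bounded $r^0$.

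For $g(s)=\log s$, put $m=\int\rho\,dx$ and $\hat\rho=\rho/m$. Then $\hat\rho$ follows the birth--death Langevin dynamics of \cite{LLN19}. With $\psi(s)=s\log s-s+1$ we have
\[
\E_\psi(\rho)=m\KL(\hat\rho\,|\,\pi)+\psi(m),\qquad (\log m)'=-\log m-\KL(\hat\rho\,|\,\pi).
\]
Hence $\KL(\hat\rho\,|\,\pi)$ decays exponentially if and only if $\E_\psi(\rho)$ does.

Rates independent of the target are known for this dynamics when $r^0$ is bounded below \cite{LLN19,LSW23}, or decays at most like a Gaussian and the second moments are finite \cite{CHHRS23}. In those situations the reaction alone brings the density to equilibrium. Crucinio and Pathiraja \cite{CP26} remove the warm start for a class of strongly log-concave targets and data, and ask about other targets. Duan, Hertrich and Steidl \cite{DHS26} prove a target-independent rate for the minimizing movement scheme with a fixed time step. Our lower bound shows that this does not survive in continuous time: by \eqref{eq:geom} below, a sufficiently heavy tail of $\rho_\infty$ makes the convergence as slow as one likes.

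The two cases \eqref{S} and \eqref{L} are well separated by $\rho_\infty\propto(1+|x|^2)^{-(d+\nu)/2}$, $\nu>0$, which has no spectral gap. For compactly supported data, Corollary~\ref{cor:Rd} gives exponential decay in case \eqref{L}, and decay of the exact order $t^{-\nu}$ in case \eqref{S}.

Our estimates also quantify how the reaction removes metastability. At temperature $\eps$, the Langevin diffusion needs a time of order $e^{Q/\eps}$ to cross a barrier of height $Q$ \cite{FW12}. By Theorem~\ref{th:low}, the flow \eqref{eq:p1} needs the time $(Q/\kappa_\infty+o(1))/\eps$ in case \eqref{S}, and a time of order $\log(1/\eps)$ in case \eqref{L}.

Equation \eqref{eq:p1} also models populations that move towards higher fitness \cite{Cos05}, and in case \eqref{S} it is a degenerate Fisher--KPP equation, cf.\ \cite{Aro80,DQZ20}. That invasion is governed by Laplace transforms of hitting times is an old idea for linear diffusion. It underlies the G\"artner--Freidlin formula \cite{GF79} and the effective distances used for epidemics on networks \cite{IKB17}.

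Several of our tools are classical. Applying the inverse of the elliptic operator to a porous medium equation is the potential method of \cite{Pie82,BV15}. We also use Agmon's weighted estimates \cite{Agm82}, Moser's logarithmic test functions \cite{Mos64} and a time-dependent exponent as in \cite{Gro75}. Logarithmic estimates for the linear semigroup that need no geometry go back to Hino and Ram\'irez \cite{HR03}. The new ingredients are a Lyapunov functional that couples an entropy with the logarithm of the resolvent, see \eqref{eq:F}, and a weak Harnack inequality in measure with universal constants, Lemma~\ref{lem:harnack}.

\begin{remark}
Conditions \eqref{S}, \eqref{L} and \eqref{F} do not exhaust \eqref{eq:g}. We make no claim for intermediate nonlinearities such as $g(s)\sim-|\log s|^{1/2}$. Also, when the tail of $\tau$ is lighter than exponential, \eqref{eq:intro} gives exponential decay but does not identify the best exponent.
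\end{remark}

\section{Main results}

From now on, an integral with no measure displayed is taken over $\Omega$ with respect to $\pi$, and $\|\cdot\|$ is the norm of $L^2=L^2(\pi)$. Let $H^1$ be the space of $v\in H^1_{\rm loc}(\Omega)$ with $v,|\nabla v|\in L^2$, and let $H^{-1}$ be its dual. Define
\[
\langle Lu,v\rangle=-\int\nabla u\cdot\nabla v,\qquad R_\mu=\mu(\mu-L)^{-1}\quad(\mu\ge1),\qquad R=R_1 .
\]
The operator $R_\mu$ is self-adjoint on $L^2$ and preserves positivity and constants. Therefore it preserves integrals and satisfies Jensen's inequality.

Put
\[
G(s)=\int_0^s\xi g'(\xi)\,d\xi,\qquad b(s)=-sg(s),\qquad h(s)=-\int_0^sg(\xi)\,d\xi .
\]
By \eqref{eq:g} these functions are continuous on $[0,\infty)$ and vanish at $0$. Moreover $G+b=h$, and $h$ is concave with its maximum at $1$. In case \eqref{S} we have $h(s)\le\kappa_\infty s$, and $G(s)\le s(g(s)-g(0+))=o(s)$ as $s\to0$. In case \eqref{L} we have
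\begin{equation}\label{eq:Lbounds}
G(s)\le C_0s,\qquad g(s)\le c_0\log s,\qquad h(s)\le C_0s(1-\log s)\qquad(0<s\le1).
\end{equation}

\begin{definition}
A function $\rho=r\rho_\infty\ge0$ is a \emph{weak solution} of \eqref{eq:p1}--\eqref{eq:p3} if, for every $T>0$,
\[
r\in L^\infty(\Omega\times(0,T))\cap W^{1,2}(0,T;H^{-1}),\qquad G(r)\in L^2(0,T;H^1),
\]
and
\begin{equation}\label{eq:r}
\partial_tr=LG(r)+b(r),\qquad r(0)=r^0 .
\end{equation}
We refer to $r$ as a weak solution too.
\end{definition}

Let $M=\max(1,\|r^0\|_\infty)$. The Appendix shows that a weak solution with
\begin{equation}\label{eq:range}
\min(1,\operatorname{ess\,inf}r^0)\le r\le M
\end{equation}
always exists, that weak solutions are continuous in time with values in $L^2$, and that they are unique in cases \eqref{S} and \eqref{L}.

Applying $R_\mu$ to \eqref{eq:r}, we find that $U=R_\mu r$ satisfies
\begin{equation}\label{eq:U}
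\partial_tU=R_\mu\big(\mu G(r)+b(r)\big)-\mu G(r).
\end{equation}
In particular, for $\mu=1$ Jensen's inequality gives
\begin{equation}\label{eq:U1}
\partial_tU\le h(U)-G(r).
\end{equation}

In case \eqref{S} define
\[
\kappa^-_\mu=\inf_{0<s\le1}\frac{\mu G(s)+b(s)}s,\qquad \kappa^+_\mu=\sup_{0<s\le M}\frac{\mu G(s)+b(s)}s .
\]
Concavity of $h$ gives $\kappa_\mu^-\ge\kappa^-_1=G(1)>0$ and $\kappa_1^+=\kappa_\infty$. Since $b(s)/s\to\kappa_\infty$ as $s\to0$ and $G>0$ on $(0,1]$, we also have $\kappa^-_\mu\to\kappa_\infty$ as $\mu\to\infty$.

Finally, let $\phi_\mu=-\log R_\mu\min(r^0,1)$, so that $\phi_1=\phi$. We split $\E_\psi(\rho(t))=\E^-(t)+\E^+(t)$ into the integrals over $[r<1]$ and $[r>1]$.

\begin{theorem}[Two-sided estimates of the entropy]\label{th:main}
Assume \eqref{eq:g} and \eqref{eq:psi}, and let $\rho$ be a weak solution with $r^0\not\equiv0$. Then
\begin{equation}\label{eq:excess}
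\E^+(t)\le e^{-c_gt}\E^+(0),\qquad c_g:=\inf_{s>1}\frac{sg(s)}{s-1}>0,
\end{equation}
and the following bounds hold for all $t\ge0$.
\begin{enumerate}
\item In case \eqref{S}, for any $\mu\ge1$ and $0<\kappa<\kappa_\mu^-$,
\begin{equation}\label{eq:mainS}
\psi(\tfrac12)\,\pi\big[\phi_\mu\ge\kappa^+_\mu t+\log 2M\big]\le\E^-(t)\le C\int\min\big\{1,e^{a(\phi_\mu-\kappa t)}\big\}.
\end{equation}
\item In case \eqref{L},
\begin{equation}\label{eq:mainL}
\psi(\tfrac12)\,\pi\big[\phi\ge2e^{C_0t}+\log M\big]\le\E^-(t)\le C\int\min\big\{1,e^{-2c_0t}(1+\phi)^4\big\}.
\end{equation}
\item In case \eqref{F}, $\E^-(t)\le Ce^{-2c_0t}$.
\end{enumerate}
The constants $a,C>0$ depend only on $g$ and $\psi$, and in \eqref{eq:mainS} on $\mu$ and $\kappa$. They do not depend on $d$, $\Omega$, $\rho_\infty$ or $\rho^0$.
\end{theorem}

\begin{proof}
The constant $c_g$ is positive because $g'(1)>0$ and $g$ increases. By convexity, $\psi(s)\le(s-1)\psi'(s)$ for $s>1$. Applying the chain rule of Lemma~\ref{lem:chain} to $\psi(\max(s,1))$, we get
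\[
\frac{d}{dt}\E^+\le-\int_{[r>1]}rg(r)\psi'(r)\le-c_g\E^+ ,
\]
which is \eqref{eq:excess}.

We turn to the lower bounds. Let $U=R_\mu r$. Jensen's inequality for the convex nonincreasing function $\psi(\min(s,1))$ gives
\[
\E^-(t)\ge\psi(\tfrac12)\,\pi[U(t)\le\tfrac12].
\]
Also $U(0)\le Me^{-\phi_\mu}$. In case \eqref{S}, \eqref{eq:U} yields $\partial_tU\le\kappa_\mu^+U$, and the lower bound in \eqref{eq:mainS} follows. In case \eqref{L} take $\mu=1$. By \eqref{eq:U1} and \eqref{eq:Lbounds}, $\partial_tU\le C_0U(1-\log U)$ as long as $U\le1$. The function $y(s)=\exp(1-2e^{C_0(t-s)})$ solves the corresponding differential equation, and $y(t)=1/e$. At points where $\phi\ge2e^{C_0t}+\log M$ we have $U(0)\le y(0)$, hence $U(t)\le1/e$.

The upper bounds rest on Theorem~\ref{th:def} in Section~\ref{sec:ineq}. Since $\psi(s)\le C(1-s)^2$ on $[0,1]$, it suffices to estimate $\int(1-r)_+^2$. Case \eqref{F} is covered directly by that theorem. In the other two cases, let $r_\eps$ be the solution with the datum $\max(\eps,\min(r^0,1))$. Its resolvent potential does not exceed $\phi_\mu$, so Theorem~\ref{th:def} bounds $\int(1-r_\eps(t))^2$ by the required quantity. As $\int(r_\eps(0)-r^0)_+\le\eps$, Lemma~\ref{lem:comp} shows that $\int(r_\eps(t)-r(t))_+\to0$. It remains to let $\eps\to0$.
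\end{proof}

To obtain \eqref{eq:intro}, take $\mu=1$ and split the integrals in \eqref{eq:mainS} and \eqref{eq:mainL} at $\tau=\kappa t/2$ and $\tau=c_0t/4$ respectively.

\begin{remark}
For the power nonlinearity with $\alpha>1$ and for $\mu=\alpha/(\alpha-1)$, the function $\mu G+b$ is linear, and $\kappa_\mu^-=\kappa_\mu^+=1/(\alpha-1)$. The speeds on the two sides of \eqref{eq:mainS} then agree up to an arbitrarily small error, in every geometry. For $\alpha=2$ and constant $\rho_\infty$ on a long interval, $\phi_2$ grows like $\sqrt2\,|x|$, in accordance with the speed $1/\sqrt2$ of Aronson's travelling wave \cite{Aro80}.
\end{remark}

Fix a ball $B$ compactly contained in $\Omega$, and put $\phi_B=-\log R1_B$.

\begin{theorem}[Criterion for exponential convergence]\label{th:crit}
Assume \eqref{eq:g}, \eqref{eq:psi}, and either \eqref{S} or \eqref{L}. Then $\E_\psi(\rho(t))\to0$ for every nonzero datum, and the following are equivalent:
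\begin{enumerate}
\item the convergence is exponential for every nonzero datum;
\item it is exponential for some nonzero datum with compact support in $\Omega$;
\item for some $a>0$, $\int e^{a\phi_B}<\infty$ in case \eqref{S}, and $\int\phi_B^{\,a}<\infty$ in case \eqref{L}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u,v\in L^\infty$ be nonnegative, with $u$ compactly supported and $v\not\equiv0$. We claim that $Ru\le CRv$ for some $C$. The function $Rv$ is a nonzero nonnegative supersolution of a locally uniformly elliptic equation. By the weak Harnack inequality \cite[Theorem~8.18]{GT01} and connectedness, it is bounded away from zero on compact sets. Choose $C$ so that $w=(Ru-CRv)_+$ vanishes on the support of $u$. Then
\[
\int(w^2+|\nabla w|^2)=\int(u-Cv)w\le0,
\]
which proves the claim.

Consequently $\phi\le\phi_B+C<\infty$ for every nonzero datum, and $\phi_B\le\phi+C$ if the datum has compact support. By Theorem~\ref{th:main} and dominated convergence, the entropy tends to zero. By the same theorem, it does so exponentially if and only if $\pi[\tau\ge t]$ decays exponentially, that is, if and only if $\tau$ has an exponential moment. The equivalences follow.
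\end{proof}

\begin{remark}
Suppose that $\pi$ satisfies the Poincar\'e inequality $\lambda\|v-\int v\|^2\le\int|\nabla v|^2$ with $0<\lambda\le1$, as it does under the hypotheses of \cite{KV20b}. Let $m=\int\min(r^0,1)$. Then
\[
\int e^{a\phi}\le6\qquad\text{for }a=\sqrt{\lambda m}/3 .
\]
To see this we may assume $r^0\ge\eps$, by monotone convergence. Identity \eqref{eq:idY} below with $Y(\ell)=e^{a\ell}$ shows that $v=e^{a\phi/2}$ satisfies $\int|\nabla v|^2\le a^2\|v\|^2/4$. Since $\int e^{-\phi}=m$, we have $v\le(2/m)^{a/2}$ on a set of measure at least $m/2$. Hence
\[
\|v\|\le(2/m)^{a/2}+\big(1+\sqrt{2/m}\big)\Big\|v-\int v\Big\|\le\frac65+\frac12\|v\| .
\]
Theorem~\ref{th:main} now gives a decay rate of at least $c\sqrt{\lambda m}$ in case \eqref{S}, and $\E^-(t)\le C(\lambda m)^{-2}e^{-2c_0t}$ in case \eqref{L}.
\end{remark}

The potential $\phi$ can be estimated by linear methods. We will use Agmon's identity: if $w$ is bounded and Lipschitz and $v=e^wRu$, then testing the equation for $Ru$ with $e^wv$ gives
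\begin{equation}\label{eq:agmon}
\int v^2+\int|\nabla v|^2-\int v^2|\nabla w|^2=\int ue^wv .
\end{equation}

\begin{corollary}[The whole space]\label{cor:Rd}
Let $\Omega=\R^d$ and $\rho_\infty=e^{-V}$, where $V$ is locally Lipschitz and $|\nabla V(x)|\le C(1+|x|)^k$ with $k\ge0$.
\begin{enumerate}
\item In case \eqref{L}, all nonzero solutions converge exponentially if and only if $\int|x|^a<\infty$ for some $a>0$.
\item In case \eqref{S} with $k=0$, they do so if and only if $\int e^{a|x|}<\infty$ for some $a>0$. Moreover, for a nonzero compactly supported datum there are $c,C>0$ such that
\[
c\,\pi\big[|x|>C(1+t)\big]-Ce^{-ct}\le\E_\psi(\rho(t))\le C\,\pi\big[|x|>ct\big]+Ce^{-ct}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems~\ref{th:main} and~\ref{th:crit}, it is enough to show that for a nonzero compactly supported datum
\begin{equation}\label{eq:geom}
\phi(x)\le C(1+|x|)^{k+1},\qquad \pi[|x|>3s]\le\pi[\phi\ge s]+Ce^{-s}\quad(s\ge0).
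\end{equation}
For large $N$, the function $y=\exp(-N|x|^{k+1})$ satisfies $Ly\ge y$ in $|x|\ge1$. Choose $c>0$ with $e^{-\phi}\ge c$ on the unit ball. Testing with $(cy-e^{-\phi})_+$, as in the previous proof, gives $e^{-\phi}\ge cy$. This is the first estimate.

For the second, take $w=\min(|x|/2,n)$ in \eqref{eq:agmon} and let $n\to\infty$. We get $\int e^{|x|-2\phi}\le C$, and Chebyshev's inequality finishes the proof.
\end{proof}

In our last result $\Omega=\mathbb T^d$ and $\rho_\infty=Z_\eps^{-1}e^{-V/\eps}$, where $V$ is a smooth Morse function. The initial datum is $r^0=1_\Sigma$ for a fixed nonempty open set $\Sigma$. Let $d_V(x,y)$ be the Agmon distance, that is, the infimum of $\int|\nabla V|\,ds$ over curves from $x$ to $y$. Put
\[
Q(x)=\frac12\inf_{y\in\Sigma}\big(d_V(x,y)+V(y)-V(x)\big),\qquad Q=\max\{Q(x)\colon V(x)=\min V\}.
\]
For example, suppose that $V$ has two global minima, joined by two gradient lines issuing from a mountain pass point. If $\Sigma$ is the well of one of them below the level of the pass, then $Q$ is the height of the barrier.

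\begin{theorem}[Low temperature]\label{th:low}
Assume \eqref{eq:g} and \eqref{eq:psi}, and let $\eps\to0$.
\begin{enumerate}
\item In case \eqref{S}, the entropy at time $s/\eps$ tends to zero if $s>Q/\kappa_\infty$, and stays bounded away from zero if $0\le s<Q/\kappa_\infty$.
\item In case \eqref{L}, the entropy at time $s\log(1/\eps)$ tends to zero if $s>2/c_0$, and stays bounded away from zero if $Q>0$ and $0\le s<1/C_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta>0$ be small. We write $o_\eta$ for quantities that tend to zero with $\eta$, provided that $\eps$ is small enough in terms of $\eta$ and $\mu$. By Laplace's method, $\pi$ concentrates on the $\eta$-balls around the global minima, and the mass of each of these balls is bounded below. Let $B_\eta$ be such a ball, with centre $x_0$. We prove that
\begin{align}
\eps\phi_\mu&\le Q(x_0)+o_\eta&&\text{on $B_\eta$, for each fixed }\mu,\label{eq:lowup}\\
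\eps\phi&\ge Q(x_0)-o_\eta&&\text{on $B_\eta$, outside a set whose measure vanishes with }\eps.\label{eq:lowlow}
\end{align}
Then Theorem~\ref{th:main} gives the result. In case \eqref{S} one uses the lower bound with $\mu=1$, and the upper bound with $\mu$ large and $\kappa$ close to $\kappa_\infty$.

Let $dY=-\nabla V(Y)\,ds+\sqrt{2\eps}\,dW_s$, where $W$ is a Brownian motion. Then
\[
R_\mu1_\Sigma(x)=\int_0^\infty\mu\eps e^{-\mu\eps s}\,\mathbb P_x(Y_s\in\Sigma)\,ds .
\]
We use the Freidlin--Wentzell lower bound \cite[Chapter~4, Theorem~1.1]{FW12}. It states that $Y$ stays in a fixed tube around a path $z$ with probability at least $\exp(-(I(z)+o(1))/\eps)$, where $I(z)=\frac14\int|\dot z+\nabla V(z)|^2ds$. The bound is uniform over starting points and over paths of bounded action on a fixed time interval.

Take a curve from $x_0$ to a point $y\in\Sigma$ that is almost optimal for $Q(x_0)$, and traverse it with speed $|\nabla V|+\eta'$. Its action is at most
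\[
\tfrac12\int(|\nabla V|+\eta')\,|dz|+\tfrac12\big(V(y)-V(x_0)\big),
\]
which is at most $Q(x_0)+o_\eta$ if $\eta'$ is small. Precede it by the segment from $x\in B_\eta$ to $x_0$, run in unit time, and follow it by a short rest at $y$. This adds $o_\eta$ to the action. Hence $Y$ lies in $\Sigma$ throughout a fixed time interval with probability at least $\exp(-(Q(x_0)+o_\eta)/\eps)$, and \eqref{eq:lowup} follows.

For \eqref{eq:lowlow} we use an Agmon estimate of the kind familiar from \cite{HS85}. Let $n_\eta$ be a continuous function with $0\le n_\eta\le|\nabla V|$, which vanishes on the $\eta$-balls around all critical points and equals $|\nabla V|$ outside the $2\eta$-balls. Let $\chi\ge0$ be smooth, supported in the $\eta$-balls and equal to $1$ on the $\eta/2$-balls. Put $\zeta=e^{-\chi/\sqrt\eps}$ and $X=\zeta\nabla V/(2\eps)$. Expanding $\int|\nabla v-vX|^2\ge0$ and integrating by parts, we get
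\[
\int|\nabla v|^2\ge\int v^2\Big(\frac{X\cdot\nabla V}\eps-|X|^2-\Div X\Big)\ge\int v^2\zeta\Big(\frac{|\nabla V|^2}{4\eps^2}-\frac{C_\eta}{\eps^{3/2}}\Big).
\]
For small $\eps$, the term $C_\eta\zeta\eps^{-3/2}$ is at most $1/2$ on the $\eta/2$-balls, and at most $\eta\zeta|\nabla V|^2/(4\eps^2)$ elsewhere. Since $\zeta=1$ where $n_\eta>0$,
\begin{equation}\label{eq:hardylow}
\int|\nabla v|^2+\frac12\int v^2\ge(1-\eta)\int v^2\frac{n_\eta^2}{4\eps^2}.
\end{equation}

Let $d_\eta$ be the pseudodistance with length element $n_\eta\,ds$. Any curve can be modified so that it crosses each $2\eta$-ball at most once, along a chord. Hence $d_\eta\ge d_V-o_\eta$. Take $w=-(1-\eta)d_\eta(x_0,\cdot)/(2\eps)$ and $u=1_\Sigma$ in \eqref{eq:agmon}. By \eqref{eq:hardylow} we obtain $\|v\|\le2\|1_\Sigma e^w\|$. As $w=0$ on $B_\eta$ and $Z_\eps\ge c\,\eps^{d/2}e^{-V(x_0)/\eps}$,
\[
\int_{B_\eta}e^{-2\phi}\le4\int_\Sigma e^{2w}\le\exp\big(-(2Q(x_0)-o_\eta)/\eps\big).
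\]
Chebyshev's inequality gives \eqref{eq:lowlow}.
\end{proof}

\section{Inequalities}\label{sec:ineq}

This section contains the upper bounds used in the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:def}
Assume \eqref{eq:g}, let $r$ be a weak solution, and let $T\ge0$.
\begin{enumerate}
\item If \eqref{S} holds, $0<\eps\le r^0\le1$, $\mu\ge1$ and $0<\kappa<\kappa^-_\mu$, then
\[
\int(1-r(T))^2\le C\int\min\big\{1,e^{a(\phi_\mu-\kappa T)}\big\}.
\]
\item If \eqref{L} holds and $0<\eps\le r^0\le1$, then
\[
\int(1-r(T))^2\le C\int\min\big\{1,e^{-2c_0T}(1+\phi)^4\big\}.
\]
\item If \eqref{F} holds and $r^0\not\equiv0$, then $\int(1-r(T))_+^2\le\gamma^{-2}e^{-2c_0T}$.
\end{enumerate}
The constants $a,C>0$ depend only on $g$, and in \textup{(1)} on $\mu$ and $\kappa$.
\end{theorem}

In (1) and (2) we have $\eps\le r\le1$ by \eqref{eq:range}. Therefore
\[
r\in L^2(0,T;H^1)\cap W^{1,2}(0,T;H^{-1}),\qquad U=R_\mu r\in W^{1,2}(0,T;H^1).
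\]
Mollification in time then justifies the chain rule for $\int\Psi(t,r,U)$ whenever $\Psi$ is $C^2$ on $[0,T]\times[\eps,1]^2$. We use this without further comment.

We need three lemmas. The first two hold at a fixed time.

\begin{lemma}\label{lem:res}
Let $0<\eps\le r\le1$, $U=R_\mu r$ and $\ell=-\log U$. For every $Y\in C^1[0,\infty)$,
\begin{equation}\label{eq:idY}
\int Y(\ell)\frac rU+\frac1\mu\int\big(Y(\ell)+Y'(\ell)\big)|\nabla\ell|^2=\int Y(\ell).
\end{equation}
For every $\delta>0$ and $v\in H^1\cap L^\infty$,
\begin{equation}\label{eq:hardy}
\mu\int v^2(r-U)\Big(\frac1U-\frac1\delta\Big)_+\le\int_{[U<\delta]}|\nabla v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For all $\xi\in H^1$ we have
\begin{equation}\label{eq:res}
\int\nabla U\cdot\nabla\xi=\mu\int(r-U)\xi .
\end{equation}
The choice $\xi=Y(\ell)/U$ gives \eqref{eq:idY}. Next take $\xi=v^2k$ with $k=(1/U-1/\delta)_+$. On $[U<\delta]$,
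\[
\nabla U\cdot\nabla\xi=2vk\nabla v\cdot\nabla U-v^2U^{-2}|\nabla U|^2\le k^2U^2|\nabla v|^2\le|\nabla v|^2,
\]
and $\nabla\xi=0$ a.e.\ elsewhere. This proves \eqref{eq:hardy}.
\end{proof}

Consider the entropy generated by
\[
\beta(s)=\int_s^1\big(G(1)-G(\xi)\big)\,d\xi ,
\]
which is comparable with $(1-s)^2$ on $[0,1]$. Its production is
\[
D(r)=\int\Big(|\nabla G(r)|^2+\big(G(1)-G(r)\big)b(r)\Big).
\]
The next lemma is the part of the convex Sobolev inequality \eqref{eq:eep} that survives on an arbitrary domain: the production controls the entropy wherever the resolvent is not small.

\begin{lemma}\label{lem:sob}
Let $0\le r\le1$, $G(r)\in H^1$ and $U=R_\mu r$. For $0<\delta<1/2$ there is $C=C(g,\mu,\delta)$ such that
\[
\int_{[U\ge\delta]}\beta(r)+\pi[\delta\le U\le1-\delta]\le CD(r).
\]
\end{lemma}

\begin{proof}
The truncation $u=\max(r,\delta/4)$ is a Lipschitz function of $G(r)$. Hence
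\[
\mu\|u-R_\mu u\|^2=\int\nabla R_\mu u\cdot\nabla(u-R_\mu u)\le\frac14\int|\nabla u|^2\le CD(r).
\]
Both $u-r$ and $R_\mu(u-r)$ take values in $[0,\delta/4]$, so $|r-U|\le|u-R_\mu u|+\delta/4$. Therefore the set $[\,|r-U|>\delta/2\,]$ has measure at most $CD(r)$.

Outside this set, $U\ge\delta$ implies $r\ge\delta/2$, and then $\beta(r)\le C(G(1)-G(r))b(r)$. If moreover $U\le1-\delta$, then $r\le1-\delta/2$, and $(G(1)-G(r))b(r)$ is bounded below by a positive constant.
\end{proof}

The third lemma turns a lower bound on the resolvent of the datum into a lower bound on the solution itself. It plays the role of a weak Harnack inequality, but requires neither volume doubling nor a Poincar\'e inequality.

\begin{lemma}\label{lem:harnack}
Assume \eqref{L} and $0<\eps\le r^0\le1$, and let $t_0=1/(2C_0)$. There are $c,C>0$ depending only on $c_0$ and $C_0$ such that
\[
\pi\big[r(t_0)\le e^{-S}\big]\le C\int\min\big\{1,e^{\phi-c\sqrt S}\big\}\qquad(S\ge1).
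\]
\end{lemma}

\begin{proof}
Let $U=Rr$ and $\ell=-\log U$, so that $\ell(0)=\phi$. Put
\[
\theta=\Big(\frac{c_0}{4C_0S}\Big)^{1/2}\le\frac12,\qquad N=\theta S=\Big(\frac{c_0S}{4C_0}\Big)^{1/2}.
\]
Note that $c_0/\theta=4C_0N$.

We first show that $\ell$ cannot grow much. By \eqref{eq:U} and \eqref{eq:Lbounds}, $\partial_t\ell\le G(r)/U\le C_0r/U$. The function $W(z)=(1+e^{-z})^{-1}$ satisfies $W'+W''\ge0$. With $z=\ell+C_0(t_0-t)-N/4$, identity \eqref{eq:idY} gives
\[
\frac d{dt}\int W(z)\le C_0\int W'(z)\Big(\frac rU-1\Big)\le0 .
\]
Consequently
\begin{equation}\label{eq:stepA}
\pi[\ell(t_0)\ge N/4]\le2\int W\big(\phi+\tfrac12-N/4\big)\le C\int\min\{1,e^{\phi-N/4}\}.
\end{equation}

Next we show that $r$ is rarely very small where $\ell$ is moderate. Let $u=-\log(r+e^{-S})$ and $X=e^{\theta u}\le e^N$, and put
\[
J=\int XU^2,\qquad I=\int XU^2|\nabla u|^2,\qquad I_0=\int X|\nabla U|^2 .
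\]
We differentiate $J$, using \eqref{eq:r}, \eqref{eq:U1}, $b(r)\ge0$ and $c_0\le G'\le C_0$:
\begin{align}
J'&\le2\int XUh(U)-\theta\int G'(r)X\big(2U\nabla U\cdot\nabla u+(1+\theta)U^2|\nabla u|^2\big)\notag\\
&\le2\int XUh(U)-\frac{c_0\theta}2I+2C_0\theta I_0 .\label{eq:J}
\end{align}
Take $\xi=XU$ in \eqref{eq:res}. Since $rXU\le r^{1-\theta}\le1$,
\[
J+I_0\le1+\theta\sqrt{I\,I_0}\le1+\tfrac12I_0+\tfrac12\theta^2I ,
\]
that is, $\theta^2I\ge2J+I_0-2$. As $2C_0\theta\le c_0/(2\theta)$, the last two terms of \eqref{eq:J} add up to at most $-4C_0N(J-1)$.

It remains to bound the first term. Where $1+\ell\le N$, \eqref{eq:Lbounds} gives $h(U)\le C_0NU$. Elsewhere $U\le e^{1-N}$ and $h(U)\le C_0$, so $XUh(U)\le eC_0$. Altogether,
\[
J'\le-2C_0NJ+4C_0N+2eC_0 .
\]
Since $J(0)\le e^N$, we conclude that $J(t_0)\le3+e/N\le C$.

On the set $[r\le e^{-S},\ \ell<N/4]$ we have $XU^2\ge e^{N/2}/2$. At time $t_0$ this set therefore has measure at most $Ce^{-N/2}$. Because $\phi\ge0$, this is dominated by the right-hand side of \eqref{eq:stepA}, and the lemma follows.
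\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:def}]
\emph{Case \eqref{S}.} Let $U=R_\mu r$, $\ell=-\log U$ and $\Delta=\kappa_\mu^--\kappa>0$. Two parameters $a\in(0,1/2]$ and $K>0$ will be chosen at the end. Until then, constants depend only on $g$, $\mu$ and $\kappa$, and in particular not on $a$ or $K$.

Fix a smooth function $\vartheta$ on $[0,\infty)$ with $\vartheta=0$ on $[0,1]$, $0\le\vartheta'\le1$, and $\vartheta'=1$ on $[2,\infty)$. For $0\le t\le T$ put
\[
z=\vartheta(\ell)-\kappa(T-t),\qquad W=\frac1{1+e^{-az}},\qquad \omega=W(1-W).
\]
Let $W_0(t)$ and $\omega_0(t)$ be the values of $W$ and $\omega$ corresponding to $\ell=0$. Then
\[
\frac{dW}{dz}=a\omega,\qquad\Big|\frac{d\omega}{dz}\Big|\le a\omega,\qquad\omega\le W,\qquad W_0\le W\le e^\ell W_0 .
\]
We will prove that
\begin{equation}\label{eq:F}
\mathcal F(t)=\int W\big(1+aK\beta(r)\big)-W_0(t)
\end{equation}
is nonincreasing. All terms will be estimated by the two quantities
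\[
\cA=\int_{[\ell>2]}\omega,\qquad \cB=\int W\Big(|\nabla G(r)|^2+\big(G(1)-G(r)\big)b(r)\Big)\ge W_0D(r).
\]

By Lemma~\ref{lem:sob}, for every fixed $N$,
\begin{equation}\label{eq:zone}
\int_{[1/2\le\ell\le N]}\omega+\int_{[\ell\le N]}\omega\beta(r)\le C_N\cB .
\end{equation}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$. At a fixed time, $Y=\chi(\ell)\omega$ is a function of $\ell$ with $Y+Y'\ge Y/2$. Hence \eqref{eq:idY} and \eqref{eq:zone} give
\begin{equation}\label{eq:deep}
\int_{[\ell\ge1]}\omega\frac rU+\frac1{2\mu}\int_{[\ell\ge1]}\omega|\nabla\ell|^2\le\cA+C\cB .
\end{equation}

The main point is to show that the loss term $\mu G(r)$ in \eqref{eq:U} is too weak to stop the growth of $U$:
\begin{equation}\label{eq:loss}
\mu\int_{[\ell\ge1]}\omega\frac{G(r)}U\le\frac\Delta2\cA+C(\cB+a^2\cA).
\end{equation}
Since $G(s)=o(s)$, there is $\delta\in(0,1)$ with $\mu G(s)\le\Delta s/2$ on $[0,\delta]$. By \eqref{eq:deep}, the set $[r\le\delta]$ contributes at most $\frac\Delta2\cA+C\cB$ to \eqref{eq:loss}. By \eqref{eq:zone}, the set $[\delta/8<U\le1/e]$ contributes at most $C\cB$.

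There remains the set $[r>\delta,\ U\le\delta/8]$. Let $\zeta$ be the piecewise affine function equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,1]$. Apply \eqref{eq:hardy} with $\delta/4$ in place of $\delta$ and with $v=\zeta(r)\sqrt\omega$. Wherever the integrand on the left is nonzero we have $r-U\ge\delta/4$. Moreover, $1/U-4/\delta\ge1/(2U)$ on $[U\le\delta/8]$. Since $\zeta(r)$ is a Lipschitz function of $G(r)$, and $U<\delta/4$ implies $\ell>1$,
\[
\int_{[r>\delta,\ U\le\delta/8]}\frac\omega U\le C\int\omega|\nabla G(r)|^2+Ca^2\int_{[\ell\ge1]}\omega|\nabla\ell|^2\le C(\cB+a^2\cA).
\]
The last step uses \eqref{eq:deep}. This proves \eqref{eq:loss}.

We now differentiate \eqref{eq:F}. As $\pi$ is a probability measure, $\mathcal F'=a(I_1+I_2+I_3)$ with
\[
I_1=\int(\omega\,\partial_tz-\kappa\omega_0),\qquad I_2=aK\int\beta(r)\,\omega\,\partial_tz,\qquad I_3=K\langle\partial_tr,W\beta'(r)\rangle .
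\]
By \eqref{eq:U}, $\partial_tU\ge\kappa_\mu^-U-\mu G(r)$, so
\begin{equation}\label{eq:zt}
\partial_tz\le\kappa-\vartheta'(\ell)\kappa^-_\mu+\vartheta'(\ell)\,\mu\frac{G(r)}U .
\end{equation}

The integrand of $I_1$ vanishes on $[\ell\le1]$. Hence \eqref{eq:zt}, \eqref{eq:zone} and \eqref{eq:loss} give
\[
I_1\le\kappa\int_{[1<\ell\le2]}\omega-\Delta\cA+\mu\int_{[\ell\ge1]}\omega\frac{G(r)}U\le-\frac\Delta2\cA+C_1(\cB+a^2\cA).
\]
For $I_2$ we use \eqref{eq:zt}, the bound $G(r)\le\kappa_\infty r$, \eqref{eq:zone} and \eqref{eq:deep}:
\[
I_2\le aK\Big(\kappa\int\omega\beta(r)+C\int_{[\ell\ge1]}\omega\frac rU\Big)\le CaK(\cA+\cB).
\]
Finally $\beta'=G-G(1)$, so \eqref{eq:r}, the Cauchy--Schwarz inequality and \eqref{eq:deep} yield
\[
I_3=-K\cB-aK\int\beta'(r)\,\omega\,\vartheta'(\ell)\,\nabla G(r)\cdot\nabla\ell\le-K\cB+CaK(\cA+\cB).
\]
Summing up,
\[
\frac{\mathcal F'}a\le-\frac\Delta2\cA-(K-C_1)\cB+C_1a^2\cA+C_2aK(\cA+\cB).
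\]
Take $K=C_1+1$, and then take $a$ so small that the right-hand side is nonpositive.

At $t=T$ we have $W\ge W_0=1/2$. At $t=0$ we have $W\le\min\{1,e^{a(\phi_\mu-\kappa T)}\}$. Therefore
\[
\frac{aK}2\int\beta(r(T))\le\mathcal F(T)\le\mathcal F(0)\le\big(1+aK\beta(0)\big)\int\min\big\{1,e^{a(\phi_\mu-\kappa T)}\big\},
\]
which proves (1).

\emph{Case \eqref{L}.} For $T\le t_0$ the claim is trivial, so let $T>t_0$. Put $p(t)=e^{-c_0(T-t)}\le1$. The function $s\mapsto(1-s^p)^2$ is convex on $(0,1]$, so the diffusion decreases its integral. By \eqref{eq:Lbounds},
\[
\frac d{dt}\int(1-r^p)^2\le2p\int(1-r^p)\,r^p\big(g(r)-c_0\log r\big)\le0 .
\]
Let $q=p(t_0)$. Since $1-s^q\le\min\{1,q\log(1/s)\}$, Lemma~\ref{lem:harnack} gives
\begin{align*}
\int(1-r(T))^2&\le\int_0^{1/q}2q^2S\,\pi\big[r(t_0)\le e^{-S}\big]\,dS\\
&\le q^2+C\int_\Omega\int_0^{1/q}2q^2S\min\big\{1,e^{\phi-c\sqrt S}\big\}\,dS\,d\pi .
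\end{align*}
The inner integral is at most $1$, and also at most $Cq^2(1+\phi)^4$. This proves (2).

\emph{Case \eqref{F}.} Now $G^{-1}$ is locally Lipschitz on the range of $G$. So Lemma~\ref{lem:chain} applies to every convex function $w$ with a Lipschitz derivative. For $0<\sigma\le1/2$ take first
\[
w(s)=\big((1+\sigma)^\gamma-(s+\sigma)^\gamma\big)_+^2 .
\]
Condition \eqref{F} implies $-\gamma s^\gamma g(s)\ge c_0(1-s^\gamma)$ on $(0,1]$. We drop the diffusion term and let $\sigma\to0$, using Fatou's lemma. For $y(t)=\int(1-r^\gamma)_+^2$ and $t_1<t_2$ we obtain
\begin{equation}\label{eq:fast}
y(t_2)-y(t_1)\le-2c_0\int_{t_1}^{t_2}\int_{[r>0]}(1-r^\gamma)_+^2\,d\pi\,dt .
\end{equation}
In particular $y(t)\le y(0)<1$, so $r(t)\not\equiv0$ for all $t$.

Next take $w$ with $w(1)=0$ and $w'(s)=-\big((s+\sigma)^{-1}-(1+\sigma)^{-1}\big)_+$. Then $w\ge0$, $w'b\le0$ and $w\le C\log(1/\sigma)$. Since $G'\ge c_0$ on $(0,1]$,
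\[
c_0\int_0^T\!\!\int\big|\nabla\log(\min(r,1)+\sigma)\big|^2\,d\pi\,dt\le C\log(1/\sigma).
\]
Thus the functions $\log(\min(r,1)+\sigma)/\log\sigma$ converge boundedly to $1_{[r=0]}$, while their gradients tend to zero in $L^2$. As $\Omega$ is connected and $r(t)\not\equiv0$, it follows that $r>0$ almost everywhere. Now \eqref{eq:fast} gives $y(T)\le e^{-2c_0T}$. Since $\gamma(1-s)\le1-s^\gamma$ on $[0,1]$, this proves (3).
\end{proof}

\appendix
\section{Weak solutions}

The arguments below are standard. We include them because no compactness is available on a general $\Omega$. Only \eqref{eq:g} is assumed, and $H^{-1}$ carries the scalar product $(u,v)_*=\langle u,Rv\rangle$.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $r$ be a weak solution, let $p\colon\R\to\R$ be Lipschitz and nondecreasing, and let $k\in H^1\cap L^\infty$. Let $P(x,s)$ be a primitive in $s$ of $p(G(s)-k(x))$ with $P(\cdot,0)\in L^\infty$. Then $t\mapsto\int P(x,r(t))$ is absolutely continuous on $[0,T]$, and
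\[
\frac d{dt}\int P(x,r)=\int b(r)\,p(G(r)-k)-\int\nabla G(r)\cdot\nabla p(G(r)-k).
\]
Moreover, $r\in C([0,T];L^2)$.
\end{lemma}

\begin{proof}
Let $m$ be a bound for $r$ on $[0,T]$. Put $J(u)=\int P(x,u)$ if $0\le u\le m$, and $J(u)=+\infty$ for all other $u\in H^{-1}$. This functional is convex and lower semicontinuous. By convexity of $P$, the element $\xi=(1-L)p(G(r)-k)$ of $L^2(0,T;H^{-1})$ satisfies $\xi(t)\in\partial J(r(t))$ for a.e.\ $t$. In this situation \cite[Lemme~3.3]{Brz73} states that $J(r)$ is absolutely continuous, with derivative $(\xi,\partial_tr)_*$. This is the required formula.

Being bounded and continuous in $H^{-1}$, the function $r$ is weakly continuous in $L^2$. For $p(s)=s$ and $k=0$ the function $P$ is strictly convex, so the continuity of $J(r)$ upgrades weak continuity to strong continuity.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
Let $r$ and $\tilde r$ be weak solutions, $\Lambda(t)=\int(r(t)-\tilde r(t))_+$ and $\bar h(s)=h(\min(s,1))$. Then
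\[
\Lambda(t)\le\Lambda(0)+\int_0^t\bar h(\Lambda(s))\,ds .
\]
If both solutions are bounded away from zero, $\bar h(\Lambda)$ may be replaced by $C\Lambda$. In cases \eqref{S} and \eqref{L}, $\Lambda(t)\to0$ as $\Lambda(0)\to0$, and weak solutions are unique.
\end{lemma}

\begin{proof}
We double the time variable, as in \cite{Ott96}. Let $p_\delta(\sigma)=\min(\sigma_+/\delta,1)$, and write $r=r(t)$, $\tilde r=\tilde r(s)$. Put
\[
P_\delta=\int_{\tilde r}^rp_\delta\big(G(\xi)-G(\tilde r)\big)\,d\xi,\qquad \tilde P_\delta=\int_{\tilde r}^rp_\delta\big(G(r)-G(\xi)\big)\,d\xi .
\]
Apply Lemma~\ref{lem:chain} to $P_\delta$ in the variable $t$ and to $\tilde P_\delta$ in the variable $s$. The two gradient terms add up to
\[
-\int p_\delta'\big(G(r)-G(\tilde r)\big)\,\big|\nabla(G(r)-G(\tilde r))\big|^2\le0 .
\]
As $\delta\to0$, both $P_\delta$ and $\tilde P_\delta$ converge boundedly to $(r-\tilde r)_+$. Hence, in the sense of distributions,
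\[
(\partial_t+\partial_s)\int(r-\tilde r)_+\le\int_{[r>\tilde r]}\big(b(r)-b(\tilde r)\big).
\]
For $r>\tilde r$, monotonicity of $G$ and $g$ gives $b(r)-b(\tilde r)\le h(r)-h(\tilde r)\le\bar h(r-\tilde r)$. We apply Jensen's inequality and restrict to the diagonal $s=t$, which is allowed by continuity.

The second claim holds because $b$ is locally Lipschitz on $(0,\infty)$. In cases \eqref{S} and \eqref{L} we have $\int_0^1ds/h(s)=\infty$, and the last claim follows from Osgood's lemma.
\end{proof}

\begin{lemma}[Existence]
For every nonnegative $r^0\in L^\infty$ there is a weak solution satisfying \eqref{eq:range}.
\end{lemma}

\begin{proof}
Suppose first that $r^0\ge\eps$ with $0<\eps\le1$. Outside $[\eps,M]$, redefine $G$ so that it becomes increasing and bi-Lipschitz on $\R$, and extend $b$ by constants. The operator $u\mapsto(1-L)G(u)$ is then the subdifferential in $H^{-1}$ of the integral over $\Omega$ of a primitive of $G$. By \cite[Th\'eor\`eme~3.6]{Brz73}, for each $F\in L^2(0,T;L^2)$ the problem
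\[
\partial_tr+(1-L)G(r)=F,\qquad r(0)=r^0
\]
has a unique solution $r\in W^{1,2}(0,T;H^{-1})$, and $G(r)\in L^2(0,T;H^1)$.

Testing the difference of two such equations with $R(r_1-r_2)$ shows that $F\mapsto r$ is Lipschitz on $L^2(0,T;L^2)$, with constant $C\sqrt T$. So the contraction principle yields a solution with $F=G(r)+b(r)$, first on a short interval and then for all times. Testing with $(r-M)_+$ and $(\eps-r)_+$ gives $\eps\le r\le M$. Thus $r$ solves \eqref{eq:r}.

In general, let $r_\eps$ be the solution with the datum $\max(r^0,\eps)$. By Lemma~\ref{lem:comp}, $r_\eps$ decreases as $\eps\downarrow0$. By Lemma~\ref{lem:chain} with $p(s)=s$ and $k=0$, the functions $G(r_\eps)$ are bounded in $L^2(0,T;H^1)$. Hence the pointwise limit of $r_\eps$ is a weak solution.
\end{proof}

\end{document}
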